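\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title{Characterizing Maximum Nash Welfare\\ without a Welfare Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among rules that allocate indivisible goods by maximizing a continuous and increasing function of the agents' utilities, only the maximum Nash welfare (MNW) rule guarantees envy-freeness up to one good (EF1) for identical goods.
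We show that the welfare function can be dispensed with.
For any number of agents, a rule that is independent of irrelevant alternatives and divides $m$ identical goods proportionally up to $o(m)$ goods must maximize Nash welfare in every additive instance where positive Nash welfare is attainable.
The error term $o(m)$ is optimal.
We also extend the characterization of MNW for two-value instances from additive to arbitrary welfare functions.
For normalized instances, we find that EF1 characterizes MNW among symmetric continuous welfare functions exactly when there are at least four agents, whereas three suffice in the additive case.
\end{abstract}

\section{Introduction}

When indivisible goods are shared among several agents, some envy may be unavoidable.
A standard goal is therefore \emph{envy-freeness up to one good (EF1)}, under which any envy disappears once a single good is taken out of the envied bundle.
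\citet{CKM} proved that for additive utilities, the \emph{maximum Nash welfare (MNW)} rule, which maximizes the product of the utilities, achieves EF1 together with Pareto optimality (PO).

Does any other principled rule offer comparable fairness?
\citet{S} showed that MNW is the only EF1 rule among \emph{additive welfarist rules}, which maximize a sum $\sum_i f(u_i(A_i))$, and \citet{YS} extended this to \emph{welfarist rules}, which maximize a general function of the utilities.
\citet[Theorem~3.1]{CSY} proved that for additive welfarist rules with continuous $f$, it is enough to require EF1 when the goods are \emph{identical}.
They reached the same conclusion for two-value instances, and for normalized instances with at least three agents.
The strongest result for identical goods is due to \citet{CST}: MNW is the only rule with a continuous and strictly increasing welfare function that is proportional up to $k$ goods (PROP$k$), for any fixed $k$.

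All of these results assume from the outset that the rule maximizes an objective.
\citet{BST} characterized MNW among all rules for \emph{binary} utilities, and described finding such axioms for general additive utilities as a challenge.
Bargaining theory suggests a candidate, namely the \emph{independence of irrelevant alternatives (IIA)} of \citet{Nash}: if the set of feasible utility vectors shrinks but the chosen vector remains available, then it is still chosen.
For convex feasible sets, \citet{Moulin} characterized the Nash solution by IIA and midpoint domination, the counterpart of proportionality.
The argument for convex sets encloses the feasible set in a simplex centered at the Nash solution.
With indivisible goods, there may be no such simplex.

\begin{example}
Two agents value two goods at $(10,1)$ and $(10,2)$, respectively.
The allocations that give one good to each agent have utility vectors $(10,2)$ and $(1,10)$, and both are EF1 and PO.
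The first is the MNW allocation, but the simplex $z_1/10+z_2/2\le 2$ centered at it does not contain the second.
\end{example}

The characterizations of the Nash solution for non-convex problems by \citet{Kaneko}, \citet{XY}, and \citet{PV} do not apply either.
They assume scale-invariance, and they work with domains that are closed under unions.
In our setting a feasible set is generated by assigning goods independently of one another.
One cannot offer the rule an arbitrary menu of utility vectors, which is the usual way of deriving a transitive objective from IIA.

\subsection{Our Results}

Our main result, Theorem~\ref{thm:main}, is that IIA and EF1 nevertheless characterize MNW among all rules, for every number of agents.
As in earlier work, we consider instances in which all agents can receive positive utility.
Much less than EF1 is needed: it suffices that for $m$ identical goods, \emph{some} chosen allocation is proportional up to $o(m)$ goods.
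We do not assume an objective, continuity, symmetry, scale-invariance, or PO.
The theorem implies the identical-good characterizations of \citet{CSY} and \citet{CST} and removes their continuity assumptions (Corollary~\ref{cor:welfarist}).
It fails for every linear error term, even among additive welfarist rules (Proposition~\ref{prop:tight}).

The proof has two parts.
We first show that a chosen allocation admits no local improvement between two agents.
We then take a violation of Nash optimality that involves as few goods as possible, and use such local improvements to shrink these goods until a contradiction arises.

In Sections~\ref{sec:two} and~\ref{sec:norm}, we remove additivity from the other two real-valued characterizations of \citet{CSY}.
The one for two-value instances extends to all welfare functions.
The one for normalized instances is false for three agents, but holds for symmetric continuous welfare functions from four agents onwards.
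Table~\ref{tab} gives a summary.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l||p{5.6cm}|p{6.3cm}|}
\hline
& \textbf{Prior work} & \textbf{This paper}\\ \hline\hline
\textbf{Identical-good} & Continuous welfarist rules, PROP$k$ \citep{CST} & All IIA rules, proportionality up to $o(m)$ goods (Th.~\ref{thm:main})\\ \hline
\textbf{Two-value} & Continuous additive welfarist rules, EF1 \citep{CSY} & All welfarist rules, envy-freeness up to $o(m)$ goods (Th.~\ref{thm:two})\\ \hline
\textbf{Normalized} & Continuous additive welfarist rules, EF1, $n\ge3$ \citep{CSY} & Symmetric continuous welfarist rules, EF1, if and only if $n\ge4$ (Th.~\ref{thm:norm})\\ \hline
\end{tabular}
\caption{Classes of rules and fairness guarantees that force MNW.}
\label{tab}
\end{table}

\section{Preliminaries}

Fix a set $N=\{1,\dots,n\}$ of $n\ge2$ agents.
An \emph{instance} has a finite set $M$ of $m$ goods and a non-negative additive utility function $u_i$ for each agent~$i$.
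An \emph{allocation} is a partition $(A_1,\dots,A_n)$ of $M$, and its \emph{utility vector} is $(u_i(A_i))_{i\in N}$.
Vectors are compared coordinatewise, and a vector is \emph{positive} if all its coordinates are.
We write $\Pi(x)=\prod_i x_i$, $\e_i$ for the $i$th unit vector, and $\one$ for the all-ones vector.
Throughout, all instances are \emph{positive-admitting}, meaning that some allocation has a positive utility vector.

An allocation is \emph{EF$k$} if for all $i,j$ there is $B\subseteq A_j$ with $|B|\le k$ and $u_i(A_i)\ge u_i(A_j\setminus B)$.
It is \emph{PROP$k$} if for all $i$ there is $B\subseteq M\setminus A_i$ with $|B|\le k$ and $u_i(A_i\cup B)\ge u_i(M)/n$.
It is \emph{PO} if no allocation makes some agent better off and none worse off, and it is an \emph{MNW allocation} if its utility vector maximizes $\Pi$.
Every MNW allocation is EF1 \citep{CKM}.

An instance is
\begin{itemize}[nosep]
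\item \emph{identical-good} if each agent has the same positive value for all goods (this value may depend on the agent);
\item \emph{two-value} if the numbers $u_i(g)$ take at most two values;
\item \emph{normalized} if $u_i(M)$ is the same for all $i$.
\end{itemize}
In our constructions, unspecified values are zero, and a \emph{private good} of an agent is one that nobody else values.

A \emph{rule} chooses a non-empty set of allocations in each instance.
For an instance $I$, let $U(I)$ be the set of all utility vectors, let $C(I)\subseteq U(I)$ consist of those of the chosen allocations, and let
\[
V(I)=\{z\in\R^n_{\ge0}: z\le x\text{ for some }x\in U(I)\}.
\]

\begin{definition}
A rule satisfies \emph{IIA} if for all instances $I$ and $J$,
\[
V(J)\subseteq V(I)\ \text{ and }\ C(I)\cap U(J)\ne\varnothing
\quad\Longrightarrow\quad C(J)=C(I)\cap U(J).
\]
\end{definition}

For a rule that chooses a single allocation, this is Nash's axiom.
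The form for sets goes back to \citet{Arrow}.

\subsection{Examples of Rules}\label{sec:examples}

A \emph{welfare function} is a non-decreasing function $W:\R^n_{\ge0}\to\R\cup\{-\infty\}$ that is strictly increasing in each coordinate on $\R^n_{>0}$.
We call it \emph{continuous} if it is continuous on $\R^n_{>0}$.
The \emph{welfarist rule with $W$} chooses all allocations whose utility vectors maximize $W$.
It is \emph{additive} if $W(x)=\sum_i f(x_i)$ for a strictly increasing $f$.
We say that $W$ is \emph{Nash-ordered} if $\Pi(x)>\Pi(y)$ implies $W(x)>W(y)$; in this case the rule chooses only MNW allocations.

Suppose that a rule chooses the best allocations under a non-decreasing total preorder $\succeq$ on utility vectors, and that $z'\succ z$ whenever $z$ is chosen in some instance, $z'\ge z$, and $z'\ne z$.
Then the rule satisfies IIA.
Indeed, let $V(J)\subseteq V(I)$ and $x\in C(I)\cap U(J)$.
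Each $z\in U(J)$ lies below some $z'\in U(I)$, so $z\preceq z'\preceq x$.
Hence $x\in C(J)$, and if $z\in C(J)$, then $z=z'\in C(I)$.
This covers leximin, all additive welfarist rules (their chosen vectors have finite welfare), and all welfarist rules that choose only positive vectors.
It covers every welfarist rule once ties are broken by the sum of the utilities.

\section{Identical-Good Instances}

We now state the main result.

\begin{theorem}\label{thm:main}
Let $n\ge2$. For a rule satisfying IIA, the following statements are equivalent:
\begin{enumerate}[label=(\alph*)]
\item In every instance, every chosen allocation is EF1.
\item There is a function $k(m)=o(m)$ such that in every identical-good instance with $m$ goods, some chosen allocation is PROP$k(m)$.
\item For every $x\in\R^n_{>0}$, the instance with $nq$ goods, each worth $x_i/q$ to agent $i$, has a chosen utility vector that tends to $x$ as $q\to\infty$.
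\item In every instance, every chosen allocation is an MNW allocation.
\end{enumerate}
\end{theorem}

The substance of the theorem is (c) $\Rightarrow$ (d).
Until its proof is complete, we fix a rule that satisfies IIA and (c).
Changing the unit in which each agent's utility is measured turns such a rule into another such rule.
We may therefore assume, when convenient, that one given positive vector equals $\one$.

\subsection{Cubes and Pareto Optimality}

A \emph{transfer} is a vector $v=b\e_j-a\e_i$ with $i\ne j$ and $a,b\ge0$.
If $a,b>0$, we call $i$ its \emph{giver} and $j$ its \emph{receiver}.
A transfer $v$ is \emph{improving at} a positive vector $x$ if $\sum_i v_i/x_i>0$.
Given a vector $y$ and transfers $v^1,\dots,v^r$, write $v^S=\sum_{t\in S}v^t$ for $S\subseteq[r]=\{1,\dots,r\}$.
The vectors $y+v^S$ are the \emph{vertices} of a \emph{cube} with \emph{base} $y$ and \emph{apex} $y+v^{[r]}$.
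We identify a cube with its set of vertices.

\begin{lemma}\label{lem:cube}
Let $Q\subseteq\R^n_{\ge0}$ be a cube with a positive vertex.
There is an instance $I_Q$ such that $Q\subseteq U(I_Q)$ and every vector in $U(I_Q)$ lies below a vertex of $Q$.
Moreover, whenever $Q\subseteq V(I)$, the set $C(I)\cap Q$ is either empty or equal to $C(I_Q)\cap Q$.
\end{lemma}

\begin{proof}
Give each agent $i$ a private good worth $\min_{z\in Q}z_i$.
For each transfer $b\e_j-a\e_i$, add a good worth $a$ to $i$ and $b$ to $j$.
Assigning the private goods to their owners and each other good to one of its two agents yields exactly the vertices of $Q$, and every other allocation is dominated by one of these.
The last statement follows from IIA, since $V(I_Q)\subseteq V(I)$.
\end{proof}

Statement (c) concerns goods shared by all agents.
We will need a version in which only the agents in a set $K$ share goods, while the utilities of the others stay fixed.
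For $x\in\R^n_{>0}$ and $\eps>0$, let
\[
H_K(x,\eps)=\Big\{z\in\R^n_{\ge0}: z_i=x_i\text{ for all }i\notin K,\ \sum_{i\in N} z_i/x_i\le n-\eps\Big\}.
\]
Call a set $K\subseteq N$ with $|K|\ge2$ \emph{balanced} if for all such $x$ and $\eps$, there are an instance $E$ and a vector $c\in C(E)$ with
\[
H_K(x,\eps)\subseteq V(E)\setminus C(E),\qquad
c_i=x_i\ \ (i\notin K),\qquad |c_i/x_i-1|\le\eps\ \ (i\in K).
\]
The set $N$ is balanced.
To see this, take the instance in (c) with $q\ge n/\eps$ large.
Each $z\in H_N(x,\eps)$ has $\sum_i\lceil qz_i/x_i\rceil\le nq$, so it lies in $V(E)$.
It is not in $C(E)$, because all $z'\in U(E)$ have $\sum_i z'_i/x_i=n$.

\begin{lemma}\label{lem:block}
Let $K$ be balanced, and let $Q\subseteq V(I)$ be a cube with base $y$ and positive apex $x$.
Suppose that all its transfers are improving at $x$, and that the union of their supports is $K$.
Then $y\notin C(I)$.
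\end{lemma}

\begin{proof}
Let $\eps>0$ be small.
Obtain $x'$ from $x$ by multiplying the coordinates in $K$ by $1-\eps$, and take $E$ and $c$ as in the definition of balancedness for $x'$ and $\eps$.
Then $c\le x$, with equality outside $K$, and $c\to x$ as $\eps\to0$.

We move the apex to $c$ while keeping the base fixed.
For each $i\in K$, subtract $x_i-c_i$ from the $i$th coordinate of one transfer.
Use a transfer whose $i$th coordinate is positive if there is one, and otherwise a transfer whose $i$th coordinate is negative.
For small $\eps$ no sign changes, so we obtain a cube $Q'$ with base $y$ and apex $c$.
The minimum of the $i$th coordinate over the cube is unchanged in the first case, and equals $c_i>0$ in the second.
Hence $Q'$ is non-negative.
Each of its vertices lies below the corresponding vertex of $Q$, so $Q'\subseteq V(I)$.

Let $z$ be the vertex of $Q'$ indexed by some $S\ne[r]$.
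It agrees with $x'$ outside $K$, and as $\eps\to0$,
\[
\sum_i \frac{z_i}{x'_i}\ \longrightarrow\ n-\sum_{t\notin S}\sum_i\frac{v^t_i}{x_i}<n.
\]
Thus, for small $\eps$, all these vertices lie in $H_K(x',\eps)$.
It follows that $Q'\subseteq V(E)$ and that $C(E)\cap Q'$ contains $c$ but not $y$.
Applying Lemma~\ref{lem:cube} to $E$ gives $y\notin C(I_{Q'})$, and applying it to $I$ gives $y\notin C(I)$.
\end{proof}

\begin{lemma}\label{lem:po}
If $y\in C(I)$ and $y\le x$ for a positive vector $x\in V(I)$, then $y=x$.
In particular, $C(I_Q)\subseteq Q$ for every cube $Q\subseteq\R^n_{>0}$.
\end{lemma}

\begin{proof}
Let $d=x-y$, and suppose that $d_j>0$.
For each agent $i$, take the transfer $(d_i/n)\e_i$ if $d_i>0$, and $(d_j/n)\e_j-\eps\e_i$ if $d_i=0$.
For small $\eps>0$, the resulting cube with base $y$ lies between $0$ and $x$, its apex is positive, and all transfers are improving at the apex.
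Their supports cover $N$, contradicting Lemma~\ref{lem:block}.
\end{proof}

\subsection{Single Transfers}

We would like to apply Lemma~\ref{lem:block} to a single transfer.
Since the rule need not be continuous, we cannot do so by letting the other agents' transfers tend to zero.
Instead, we remove these agents one at a time.

\begin{lemma}\label{lem:balanced}
Every $K\subseteq N$ with $|K|\ge2$ is balanced.
\end{lemma}

\begin{proof}
By downward induction, we may assume that $K\cup\{\ell\}$ is balanced for some $\ell\notin K$.
By a change of units, it suffices to verify the definition for $x=\one$.

Let $E_q$ be the following instance.
Each agent outside $K$ has a private good worth $1$, each agent in $K$ has a private good worth $1/q$, and there are $|K|(q-1)$ further goods, each worth $1/q$ to all agents in $K$.
Let $L_q$ be the set of vectors that equal $1$ outside $K$ and whose coordinates in $K$ are positive multiples of $1/q$ summing to $|K|$.
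Then $L_q\subseteq U(E_q)$, and Lemma~\ref{lem:po} gives $C(E_q)\subseteq L_q$.
By rounding coordinates up, we get
\begin{equation}\label{eq:round}
H_K(\one,\eps)\subseteq V(E_q)\setminus C(E_q)\qquad\text{for }q\ge n/\eps.
\end{equation}
Choose $y(q)\in C(E_q)$.
It remains to show that $y(q)\to\one$.
If not, pass to a subsequence along which $y(q)\to y\ne\one$.
Some agent in $K$, say agent $1$, has $y_1<1$.

\medskip\noindent\underline{Step 1:} \emph{Equalizing transfers.}
Let $z\ge0$ equal $1$ outside $K$ and be non-constant on $K$, with average $\bar z$ on $K$.
For $\theta\in(0,1)$, consider the transfers
\[
\frac{\theta(z_i-z_j)}{|K|}\,(\beta\e_j-\e_i)\qquad(i,j\in K,\ z_i>z_j).
\]
Their supports cover $K$, and agent $i$ gives at most $\theta z_i$ in total.
If $\beta=1$, adding all of them to $z$ yields the positive vector with coordinates $(1-\theta)z_i+\theta\bar z$ on $K$.
There each giver is still strictly better off than her receiver, so each transfer is improving.
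The transfers remain improving at the resulting vector when $\beta<1$ is sufficiently close to $1$.
For such $\beta$, we call them \emph{equalizing transfers} for $z$.

Each equalizing transfer has negative coordinate sum.
Hence, if $z(q)\in L_q$ converges to a vector that is at least $z$, then by \eqref{eq:round}, the cube with base $z(q)$ and these transfers lies in $V(E_q)$ for large $q$.
Its vertices are non-negative because agent $i$ gives at most $\theta z_i$.

\medskip\noindent\underline{Step 2:} \emph{Involving agent $\ell$.}
Take equalizing transfers for $y$ with $\theta=1/2$, and let $p$ be the result of adding them to $y$.
Since $p_1<1$, we can fix $s\in(p_1,1)$.
Put $w=\eta(s\e_1-\e_\ell)$, where $\eta\in(0,1)$ is so small that both $w$ and the equalizing transfers are improving at $p+w$.

Obtain $E'_q$ from $E_q$ by lowering the value of $\ell$'s private good to $1-\eta$ and adding a good worth $\eta$ to agent $\ell$ and $s\eta$ to agent $1$.
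Then $V(E_q)\subseteq V(E'_q)$, and $z+w\in V(E'_q)$ for every $z\in V(E_q)$ with $z_\ell=1$.
By Lemma~\ref{lem:po}, $C(E'_q)\subseteq L_q\cup(L_q+w)$.

For large $q$, the cube with base $y(q)$ generated by $w$ and the equalizing transfers lies in $V(E'_q)$, and its apex tends to $p+w$.
Lemma~\ref{lem:block} for $K\cup\{\ell\}$ shows that $y(q)\notin C(E'_q)$.
Since $y(q)\in C(E_q)$, IIA implies that $C(E'_q)$ does not meet $L_q$.
Therefore $z(q)+w\in C(E'_q)$ for some $z(q)\in L_q$.
Pass to a further subsequence along which $z(q)\to z$.

\medskip\noindent\underline{Step 3:} \emph{Reversing $w$.}
If $z\ne\one$, let $\tau=0$.
Otherwise, choose $\tau>0$ with $1-\tau>s+\tau/\eta$.
In both cases $z-\tau\e_1$ is non-negative and non-constant on $K$, and its average on $K$ exceeds $s+\tau/\eta$.
Take equalizing transfers for $z-\tau\e_1$, with $\theta$ and $\beta$ so close to $1$ that the resulting vector $p'$ has $p'_1>s+\tau/\eta$.
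Then the transfer
\[
-w-\tau\e_1=\eta\e_\ell-(s\eta+\tau)\e_1
\]
is also improving at $p'$.
Consider the cube with base $z(q)+w$ generated by this transfer and the equalizing ones.
Its vertices have the form $z(q)+v^S+w$ or $z(q)+v^S-\tau\e_1$, where $v^S$ is a sum of equalizing transfers, so they lie in $V(E'_q)$ for large $q$.
Its apex tends to $p'$.
Lemma~\ref{lem:block} now gives $z(q)+w\notin C(E'_q)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
If $y\in C(I)$ and $v$ is a transfer such that $y+v\in V(I)$ is positive, then $v$ is not improving at $y+v$.
\end{lemma}

\begin{proof}
If $v$ has two non-zero coordinates, apply Lemmas~\ref{lem:block} and~\ref{lem:balanced} to its support.
Otherwise, an improving $v$ is non-negative and non-zero, which contradicts Lemma~\ref{lem:po}.
\end{proof}

\subsection{From Single Transfers to Nash Welfare}

Lemma~\ref{lem:local} by itself allows allocations whose Nash welfare is far from optimal.
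The next lemma combines it with IIA to obtain global optimality.

\begin{lemma}\label{lem:global}
If $Q\subseteq V(I)$ is a cube with base $y\in C(I)$ and apex $x$, then $\Pi(y)\ge\Pi(x)$.
\end{lemma}

\begin{proof}
We use induction on the number $r$ of transfers; the case $r=0$ is trivial.
Let $r\ge1$.
Any vertex of a cube can be made its base by reversing some transfers, so the inductive hypothesis gives the following.
\begin{itemize}
\item[($*$)] If a cube with $r$ transfers lies in $V(J)$ and its vertex indexed by $S$ is in $C(J)$, then the product of this vertex is at least that of the vertex indexed by any $T\ne[r]\setminus S$.
\end{itemize}

Suppose that the lemma fails for $r$.
The apex of a counterexample is positive, and we may take it to be $\one$.
For a tuple $v=(v^1,\dots,v^r)$ of transfers, let $Q_v$ be the cube with apex $\one$ and base $y=\one-v^{[r]}$.
Call $v$ \emph{bad} if $Q_v\subseteq\R^n_{\ge0}$, $\Pi(y)<1$, and $y\in C(I_{Q_v})$.
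A bad tuple exists by Lemma~\ref{lem:cube}, and by ($*$), every bad tuple satisfies
\begin{equation}\label{eq:middle}
\Pi(y+v^S)\le\Pi(y)<1\qquad\text{for all }S\ne[r].
\end{equation}

\medskip\noindent\underline{Step 1:} \emph{Some bad tuple has a positive cube.}
Given a bad tuple $v$, multiply all positive coordinates of its transfers by $1-\eps$ to obtain $v'$, with base $y'$.
Every vertex of $Q_{v'}$ is at least the corresponding vertex of $Q_v$.
It is also at least $\eps\one$, because the non-negativity of $Q_v$ means that each agent receives at most $1$ in total under $v$.
Let $J=I_{Q_{v'}}$.
For small $\eps$, \eqref{eq:middle} shows that all vertices of $Q_{v'}$ other than the apex have product below $1$.
Lemma~\ref{lem:po} and ($*$) therefore give $C(J)\subseteq\{y',\one\}$.
If $\one\in C(J)$, then Lemma~\ref{lem:cube} applied to $Q_v\subseteq V(J)$ gives $y\in C(J)$, so $y=y'$.
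In either case $y'\in C(J)$, and $v'$ is bad.

\medskip\noindent\underline{Step 2:} \emph{An extremal tuple.}
Fix $\rho>0$ such that the set $\mathcal B$ of bad tuples with $Q_v\subseteq[\rho,\infty)^n$ is non-empty.
Fix $\lambda>0$ so small that the function
\[
\Phi(v)=\Pi(\one-v^{[r]})+\lambda\sum_{t=1}^r\|v^t\|_1
\]
has infimum less than $1$ on $\mathcal B$.
A minimizing sequence $v(q)\in\mathcal B$ is bounded, so we may assume that it converges to a tuple $v$ of transfers.
Denote the corresponding bases by $y(q)$ and $y$.
The limit $v$ need not be bad, but it satisfies $y\ge\rho\one$, $\Phi(v)=\inf_{\mathcal B}\Phi<1$, and \eqref{eq:middle}.

Each $v^t$ has a positive coordinate, since $\Pi(\one-v^t)<1$ by \eqref{eq:middle}.
It also has a negative coordinate.
For $r\ge2$, this follows from $\Pi(y+v^t)\le\Pi(y)$.
For $r=1$, Lemma~\ref{lem:local} shows that $v^1(q)$, and hence $v^1$, has coordinate sum at most $0$.
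Thus each $v^t$ has a giver and a receiver, and for large $q$ these are also the giver and receiver of $v^t(q)$.

We claim that some $v^t$ has a giver $i$ and a receiver $j$ with $y_i>y_j$.
Let $P=\{i:y_i<1\}$, which is non-empty, and let $S$ index the transfers whose receiver is in $P$.
Then $y+v^S=\one-v^{[r]\setminus S}$ is at least $1$ on $P$, so $v^S$ is positive on $P$.
If all transfers in $S$ had their giver in $P$, then for large $q$, the vector $v^S(q)$ would be positive on $P$ and zero elsewhere.
The vertex $y(q)+v^S(q)$ would then dominate $y(q)$, contradicting Lemma~\ref{lem:po}.
This proves the claim; fix such $t$, $i$, and $j$.

\medskip\noindent\underline{Step 3:} \emph{Shrinking $v^t$.}
Choose $\beta\in(y_j/y_i,1)$ so close to $y_j/y_i$ that $\Pi(y)(\beta/y_j-1/y_i)<\lambda$, and let $w=\delta(\beta\e_j-\e_i)$.
Since $\beta<1$, the transfer $-w$ is improving at $\one$.
Fix $\delta>0$ so small that
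\begin{enumerate}[label=(\roman*),nosep]
\item $\delta<\min\{\rho,|v^t_i|,v^t_j\}$;
\item $w$ is improving at $y+w$;
\item $\Pi(y+v^S+w)<\Pi(\one+w)$ for all $S\ne[r]$;
\item $\Pi(y+w)<\Pi(y)+\lambda\delta$.
\end{enumerate}
Here (iii) uses \eqref{eq:middle}, while (ii) and (iv) use the choice of $\beta$.
These are strict inequalities, so they also hold for $v(q)$ and $y(q)$ when $q$ is large.

The set $R=Q_{v(q)}\cup(Q_{v(q)}+w)$ is a cube with $r+1$ transfers.
It is positive by (i), so $C(I_R)\subseteq R$.
By (ii) and Lemma~\ref{lem:local}, $y(q)\notin C(I_R)$.
As $v(q)$ is bad, Lemma~\ref{lem:cube} then shows that $C(I_R)$ contains no vertex of $Q_{v(q)}$.
Lemma~\ref{lem:local} also excludes $\one+w$.
Finally, (iii) and ($*$), applied to $Q_{v(q)}+w$, exclude the vertices $y(q)+v^S(q)+w$ with $\varnothing\ne S\ne[r]$.
Only one vertex remains, so $y(q)+w\in C(I_R)$.

Replace $v^t(q)$ by $v^t(q)-w$, which by (i) is a transfer with the same giver and receiver, and call the new tuple $\tilde v(q)$.
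Its cube has base $y(q)+w$ and is contained in $R$: the vertices indexed by sets containing $t$ are unchanged, and the others are shifted by $w$.
The shift lowers only the $i$th coordinate, which at $S$ remains larger than at $S\cup\{t\}$, so all coordinates are still at least $\rho$.
By (iv),
\[
\lim_{q\to\infty}\Phi(\tilde v(q))=\Phi(v)+\Pi(y+w)-\Pi(y)-\lambda\delta(1+\beta)<\Phi(v)<1.
\]
In particular, $\Pi(y(q)+w)<1$ for large $q$, so $\tilde v(q)\in\mathcal B$ by Lemma~\ref{lem:cube}.
This contradicts $\Phi(v)=\inf_{\mathcal B}\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For identical goods, the bundle sizes in an EF1 allocation differ by at most one, so (a) implies (b) with $k(m)=1$.
A PROP$k(nq)$ allocation of $nq$ identical goods gives every agent at least $q-k(nq)$ goods, and therefore at most $q+(n-1)k(nq)$ goods, so (b) implies (c).
The implication (d) $\Rightarrow$ (a) is the theorem of \citet{CKM}.

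For (c) $\Rightarrow$ (d), let $A$ be chosen in $I$ and let $B$ be any allocation.
For each good $g\in A_i\cap B_j$ with $i\ne j$, take the transfer $u_j(g)\e_j-u_i(g)\e_i$.
These transfers generate a cube in $U(I)$ whose base and apex are the utility vectors of $A$ and $B$.
By Lemma~\ref{lem:global}, the Nash welfare of $A$ is at least that of $B$.
\end{proof}

\subsection{Consequences and Tightness}

\begin{corollary}\label{cor:welfarist}
Let $W$ be a welfare function and $k(m)=o(m)$.
If the welfarist rule with $W$ chooses some PROP$k(m)$ allocation in every identical-good instance, then $W$ is Nash-ordered.
\end{corollary}

\begin{proof}
Consider the rule that maximizes $(W(z),\Pi(z),\sum_i z_i)$ lexicographically.
It satisfies IIA by Section~\ref{sec:examples}.
In the instance of Theorem~\ref{thm:main}(c), its chosen vectors $z$ have $\sum_i z_i/x_i=n$ and $\Pi(z)\ge(1-o(1))\Pi(x)$, so they tend to $x$.
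Hence this rule chooses only MNW allocations.

Let $\Pi(x)>\Pi(y)$, and choose $x'=(1-\eps)x$ with $\eps\in(0,1)$ and $\Pi(x')>\Pi(y)$.
Consider $n$ goods with $u_i(g_i)=x'_i$ and $u_i(g_{i+1})=y_i$, where $g_{n+1}=g_1$.
Both $x'$ and $y$ are utility vectors, and all other utility vectors have product zero.
Thus $x'$ is chosen, and $W(x)>W(x')\ge W(y)$.
\end{proof}

A continuous Nash-ordered function is a strictly increasing function of $\Pi$ on $\R^n_{>0}$, so we recover the characterization of \citet{CST}.
If $\sum_i f(x_i)$ is Nash-ordered, then
\[
f((1+t)a)-f((1-t)a)<f((1+3t)b)-f(b)\qquad(a,b>0,\ 0<t<1/3).
\]
Taking $b$ to be a continuity point of the monotone function $f$ shows that $f$ is continuous on $\R_{>0}$.
It follows that $f(ab)+f(1)=f(a)+f(b)$, and so $f$ is a positive multiple of $\log$ plus a constant.
This is Theorem~3.1 of \citet{CSY} without the continuity assumption.

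Next, we show that the error term cannot be made linear, and that the equality in IIA cannot be weakened to ``$\supseteq$''.

\begin{proposition}\label{prop:tight}
Let $n\ge2$.
\begin{enumerate}[label=(\roman*)]
\item For every $\eps>0$, some additive welfarist rule is envy-free up to $\eps m+2$ goods in all identical-good instances, yet in other instances attains an arbitrarily small fraction of the maximum Nash welfare.
\item Some rule is PO, is EF1 in all identical-good instances, and satisfies $C(J)\supseteq C(I)\cap U(J)$ whenever $V(J)\subseteq V(I)$, yet does not choose only MNW allocations.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $f(x)=\log x+\eps\log(1+x)$, so that $1\le xf'(x)\le1+\eps$.
Suppose that two agents receive $a\ge1$ and $b\ge a+2$ identical goods in a chosen allocation.
Moving one good to the first agent does not increase the welfare, so
\[
\frac1{a+1}\le\log\frac{a+1}{a}\le(1+\eps)\log\frac b{b-1}\le\frac{1+\eps}{b-1}.
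\]
Hence $b-a\le2+\eps(a+1)\le2+\eps m$.
Now let $y=(L,L^{-1-\eps/2},1,\dots,1)$ and $Q=\{y,\one\}$.
For large $L$, the rule chooses $y$ in $I_Q$, although $\Pi(y)=L^{-\eps/2}\to0$.

(ii) Choose all allocations whose utility vector $y$ is positive and satisfies $\sum_i y_i/z_i>n$ for every positive $z\in V(I)\setminus\{y\}$.
MNW allocations qualify by the AM--GM inequality, and both PO and the inclusion are immediate.
If two agents receive $a$ and $b\ge a+2$ identical goods, moving one good gives a vector $z$ with $\sum_i y_i/z_i=n-\frac1{a+1}+\frac1{b-1}\le n$, so the allocation is not chosen.
On the other hand, for $y=(2n,1/(4n),1,\dots,1)$ and $Q=\{y,\one\}$, the vector $y$ is chosen in $I_Q$, although $\Pi(y)=1/2$.
\end{proof}

\section{Two-Value Instances}\label{sec:two}

For two agents, identical-good instances are two-value, so Theorem~\ref{thm:main} applies.
For more agents this is no longer so.
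The following result extends Theorem~3.14 of \citet{CSY} to all welfare functions.
Its proof uses the envelope argument behind Shephard's lemma in consumer theory.

\begin{theorem}\label{thm:two}
Let $n\ge2$. For a welfare function $W$, the following statements are equivalent:
\begin{enumerate}[label=(\alph*)]
\item There is a function $k(m)=o(m)$ such that in every two-value instance with $m$ goods, the welfarist rule with $W$ chooses some EF$k(m)$ allocation.
\item $W$ is Nash-ordered.
\end{enumerate}
\end{theorem}

\begin{proof}
Since MNW allocations are EF1, (b) implies (a).
Assume (a), and fix a positive vector $y^*$.
Let $Z=\{z\ge0:W(z)\ge W(y^*)\}$, and for positive $x$, define
\[
h(x)=\inf_{z\in Z}\sum_i z_i/x_i.
\]
No vector below $y^*/2$ is in $Z$, so $h$ is positive.
Moreover, $|\log h(x)-\log h(x')|\le\max_i|\log x_i-\log x'_i|$.

Let $x$ be non-constant, with smallest coordinate $a$ and largest coordinate $b$.
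Call agent $i$ \emph{extreme} if $x_i\in\{a,b\}$.
We claim that there is a vector $z$ in the closure of $Z$ such that $\sum_i z_i/x_i=h(x)$ and $z_i/x_i$ is the same for all extreme agents.

Take $y\in Z$ with $\sum_i y_i/x_i\le h(x)+\eps$, and construct an instance with values $a/q$ and $b/q$ as follows.
An extreme agent $i$ is associated with $\lfloor qy_i/x_i\rfloor+1$ goods, and values every good in the instance at $x_i/q$.
Any other agent $i$ is associated with $\lfloor qy_i/b\rfloor+1$ goods; she values these at $b/q$ and all other goods at $a/q$.
Giving each agent her associated goods yields a positive vector between $y$ and $y+(b/q)\one$, so every chosen vector lies in $Z$.
This allocation also assigns each good $g$ to an agent maximizing $u_i(g)/x_i$.
Hence every utility vector $z$ has $\sum_i z_i/x_i\le h(x)+\eps+O(1/q)$.
In a chosen EF$k(m)$ allocation, the bundle sizes of the extreme agents differ by at most $k(m)=o(q)$, and these agents have $z_i/x_i=|A_i|/q$.
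Taking limit points as $q\to\infty$ and then as $\eps\to0$ proves the claim.

Now raise the smallest coordinates of $x$ and lower the largest ones, keeping the product fixed, until two distinct values meet; repeat until $x$ is constant.
Each of these finitely many phases can be parameterized as $x_i(s)=x_i(0)\exp(c_is)$, where $\sum_i c_i=0$ and $c_i=0$ for non-extreme agents.
Let $s$ be interior to a phase, and let $z$ be given by the claim for $x(s)$.
The function $s'\mapsto\sum_i z_i/x_i(s')$ is an upper bound on $h(x(s'))$, equals it at $s'=s$, and has derivative $-\sum_i c_iz_i/x_i(s)=0$ there.
Thus the Lipschitz function $s\mapsto h(x(s))$ has derivative zero wherever it is differentiable, and so it is constant.
By homogeneity,
\[
h(x)=n\lambda/\Pi(x)^{1/n}\quad\text{for all positive }x,\qquad\text{where }\lambda=h(\one)/n.
\]

Every positive $z\in Z$ has $h(z)\le n$, that is, $\Pi(z)\ge\lambda^n$.
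Since $Z$ is upward closed, this inequality holds on the entire closure of $Z$.
If $\Pi(x)=\lambda^n$, then $h(x)=n$, and by the AM--GM inequality the infimum can be attained on the closure of $Z$ only at $x$.
Hence every such $x$ lies in the closure of $Z$.
Consequently, any $x'$ with $\Pi(x')>\Pi(y^*)\ge\lambda^n$ strictly dominates a positive vector of $Z$, and so $W(x')>W(y^*)$.
Finally, a vector with a zero coordinate lies below positive vectors of arbitrarily small product, so (b) holds for such vectors as well.
\end{proof}

\section{Normalized Instances}\label{sec:norm}

For normalized instances, EF1 characterizes MNW among continuous additive welfarist rules when $n\ge3$ \citep[Theorem~3.15]{CSY}.
Without additivity, the threshold moves.

\begin{theorem}\label{thm:norm}
Let $n\ge2$. The following statements are equivalent:
\begin{enumerate}[label=(\alph*)]
\item Every symmetric continuous welfare function whose rule chooses only EF1 allocations in normalized instances is Nash-ordered.
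\item $n\ge4$.
\end{enumerate}
\end{theorem}

We write $\mu(x)=\max_i x_i$ and begin with three agents.

\begin{proposition}\label{prop:three}
Let $n=3$ and $W(x)=\min\{\Pi(x)^4,\,10^5\,\Pi(x)^5/\mu(x)^3\}$, with $W(0)=0$.
The welfarist rule with $W$ chooses only EF1 allocations in normalized instances, but in some normalized instance it chooses no MNW allocation.
\end{proposition}

\begin{proof}
As $W$ is a minimum of monomials of degree $12$ with positive exponents, it is a continuous welfare function, and we may assume that $u_i(M)=1$ for all $i$.
Let $A$ be chosen, with utility vector $x$.
Then $x$ is positive and $A$ is PO.
Hence there is no cycle of envy, so some agent envies nobody, and $\mu(x)\ge1/3$.
We claim that every utility vector $z$ with $\Pi(z)>\Pi(x)$ satisfies
\begin{equation}\label{eq:three}
\Pi(z)<10^{-5},\qquad \mu(z)>\mu(x),\qquad \Pi(z)<2\Pi(x).
\end{equation}
Indeed, $W(z)\le W(x)<\Pi(z)^4$, so $W(z)$ equals the second term of the minimum and $10^5\,\Pi(z)<\mu(z)^3\le1$.
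Comparing the second terms for $z$ and $x$ gives $1<(\Pi(z)/\Pi(x))^5\le(\mu(z)/\mu(x))^3\le27$.

Suppose that agent $i$ is not EF1 towards agent $j$, and let $\ell$ be the third agent.
Following \citet{CKM}, let $g\in A_j$ minimize $u_j(g)/u_i(g)$ subject to $u_i(g)>0$.
Then
\[
\frac{u_j(g)}{x_j}\le \frac{u_i(g)}{u_i(A_j)}<\frac{u_i(g)}{x_i+u_i(g)},
\]
so moving $g$ to $i$ yields a vector $z$ with $\Pi(z)>\Pi(x)$.
By \eqref{eq:three}, all allocations have product below $10^{-5}$, and $1/3\le\mu(x)<z_i<u_i(A_j)\le1-x_i$.

\underline{Case 1:} $x_i\le1/12$.
Since $z_i>4x_i$ and $\Pi(z)<2\Pi(x)$, we have $u_j(g)>x_j/2$.
Move $A_j\setminus\{g\}$ to $i$ instead of $g$.
The resulting vector $z'$ has $z'_i>2x_i$ and $z'_j>x_j/2$, so $\Pi(z')>\Pi(x)$.
By \eqref{eq:three}, $z'_i>\mu(x)\ge4x_i$.
But then $\Pi(z')>2\Pi(x)$, contradicting \eqref{eq:three}.

\underline{Case 2:} $x_i>1/12$.
Then $x_j,x_\ell<11/12$.
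Split $A_j$ into sets $S$ and $T$ whose values to $i$ differ by at most the value of one good in $A_j$.
Since EF1 fails, each is worth more than $x_i/2>1/24$ to $i$.
Give agent $\ell$ her favorite among $A_i,S,T$, which is worth more than $1/36$ to her.
If $u_j(A_\ell)>1/24$, give $A_\ell$ to $j$.
Otherwise $u_j(A_i)>1/24$, and $x_j>u_j(A_i)$ by PO.
In that case $j$ values both $A_i$ and one of $S,T$ above $1/48$, and we give her one of these two that $\ell$ did not take.
Agent $i$ receives the rest, which includes one of $A_i,S,T$.
The product exceeds $1/(36\cdot48\cdot24)>10^{-5}$, a contradiction.

Finally, let the agents value three goods at $(1-3\eps,0,3\eps)$, $(\frac12-\eps,\frac12-\eps,2\eps)$, and $(\frac12,\frac12,0)$.
The only positive utility vectors are $x=(3\eps,\frac12-\eps,\frac12)$ and $z=(1-3\eps,2\eps,\frac12)$.
As $\eps\to0$, we have $\Pi(z)/\Pi(x)\to4/3$ but $W(z)/W(x)\to(4/3)^5/8<1$.
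\end{proof}

This rule satisfies IIA, so for three agents, Theorem~\ref{thm:main} has no analogue for normalized instances.

In the next three lemmas, $n\ge4$ and $W$ is a symmetric continuous welfare function whose rule chooses only EF1 allocations in normalized instances.
Say that $W$ \emph{avoids zeros} if for every $L>0$ and every positive $x$, we have $W(L,\dots,L,\eps)<W(x)$ for small $\eps>0$.
For $|H|=1$, the construction below adapts the extra good used by \citet[Lemma~3.16]{CSY}.

\begin{lemma}\label{lem:holders}
Let $H\subseteq N$, where either $|H|=1$, or $|H|=2$ and $W$ avoids zeros.
Let $x$ be positive, with $\mu(x)\le s:=\sum_{h\in H}x_h$.
\begin{enumerate}[label=(\roman*)]
\item If $i,j\notin H$ are distinct, $x_i,x_j\le s/2$, and $|t|<1$, then multiplying $x_i$ by $1+t$ and $x_j$ by $1-t$ does not increase $W$.
\item If some coordinates outside $H$, all at most $s/2$, are replaced by numbers in $(0,s/2]$ with the same product, then $W$ does not change.
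\end{enumerate}
\end{lemma}

\begin{proof}
(i) For each $h\in H$, create a large good worth $x_h$ to every agent in $H$.
Create $2q$ small goods, each worth $x_i/q$ to $i$ and $x_j/q$ to $j$, and a private good worth $x_\ell$ for every remaining agent $\ell$.
Each agent outside $H$ values one large good at the amount that brings her total to $s$.

Some chosen allocation gives every agent in $H$ a large good.
For $|H|=2$, this holds because $W$ avoids zeros.
For $H=\{h\}$, if another agent has the large good, then her utility is at most $s$ and that of $h$ is zero; moving the good to $h$ does not decrease $W$, by symmetry.
By symmetry and monotonicity, we may further assume that each $h\in H$ has utility $x_h$, that the private goods go to their owners, and that the small goods go to $i$ and $j$.
EF1 forces an equal split of the small goods, so $x$ is chosen.
This proves (i) when $t$ is a multiple of $1/q$, and continuity gives it for all $t$.

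(ii) We compound small steps as in Lemma~1 of \citet{CST}.
Suppose that $x_i$, $x_j$, $x_i\exp(T)$, and $x_j\exp(-T)$ are at most $s/2$.
For large $q$, apply (i) $q$ times with $t=T/q$; its hypothesis is preserved because $1\pm t\le\exp(\pm t)$.
Letting $q\to\infty$ shows that replacing $(x_i,x_j)$ by $(x_i\exp(T),x_j\exp(-T))$ does not increase $W$.
The same holds for the reverse replacement, so $W$ is unchanged.
Any replacement in (ii) is a composition of such steps, each moving two coordinates towards their targets.
\end{proof}

\begin{lemma}\label{lem:zeros}
$W$ avoids zeros.
\end{lemma}

\begin{proof}
All limits below are taken as $\eps\to0^+$.
Let $\varphi(L)=\lim W(L,\eps,\dots,\eps)$ and $\psi(L)=\lim W(L,L,\eps,\dots,\eps)$.
By Lemma~\ref{lem:holders}(ii) with $|H|=1$,
\begin{equation}\label{eq:limits}
\lim W(L,L/2,\dots,L/2,\eps)=\varphi(L),\qquad
\lim W(L,L,L/2,\dots,L/2,\eps)=\psi(L).
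\end{equation}

Consider an instance with one or two large goods and $2q$ identical small goods, where $q$ is large.
Agents $1,\dots,n-1$ have a common utility function, under which the small goods are worth $\eps$ in total.
Agent $n$ values only the small goods, and the instance is normalized.
Since $n\ge4$, one of the first $n-1$ agents receives no large good.
For small $\eps$, EF1 for this agent implies that in a chosen allocation, nobody has two large goods and agent $n$ has at most $q$ small goods.
We compare a chosen allocation with one in which agent $1$ receives the large goods, each of the first $n-1$ agents receives one small good, and agent $n$ receives the rest.

If there are two large goods, worth $20L$ and $10L$, then a chosen vector is, up to order, at most $(21L,21L,10.5L,\eps,\dots,\eps)$.
The comparison vector is positive and has a coordinate of at least $29L$.
By \eqref{eq:limits}, $\varphi(29L)\le\psi(21L)$.
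If there is one large good, worth $22L$, then a chosen vector is, up to order, at most $(23L,11.5L,\eps,\dots,\eps)$.
The comparison vector is positive and has two coordinates of at least $21L$, so $\psi(21L)\le\varphi(23L)$.

Hence $\varphi(29L)\le\varphi(23L)$ for all $L>0$, and the non-decreasing function $\varphi$ is constant.
For positive $x$ and $0<\delta<\min_i x_i$, we obtain
\[
\lim W(L,\dots,L,\eps)\le\varphi(2L)=\varphi(\delta)\le W(\delta\one)<W(x).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:product}
On $\R^n_{>0}$, the function $W$ depends only on $\Pi$.
\end{lemma}

\begin{proof}
For $0<P\le L^n$, let $a_0=(P/L)^{1/(n-1)}$ and $G(P,L)=W(a_0,\dots,a_0,L)$.
The function $G$ is continuous and strictly increasing in $P$.

\medskip\noindent\underline{Step 1:} $W(x)=G(\Pi(x),\mu(x))$.
Fix $P<L^n$.
For $a\in[a_0,L)$, consider the vectors of product $P$ in which one coordinate is $L$, another is $a$, and the rest are at most $(L+a)/2$.
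By symmetry and Lemma~\ref{lem:holders}(ii) with $|H|=2$, they all have the same welfare $g(a)$.
If $a\le a'\le(L+a)/2$, then the vector of product $P$ with coordinates $L,a,a'$ and $n-3$ equal further coordinates shows that $g(a)=g(a')$.
Hence $g$ is constant, with value $g(a_0)=G(P,L)$.
Taking $a$ to be the second-largest coordinate proves the identity for vectors with a unique largest coordinate, and continuity gives it for all positive vectors.

\medskip\noindent\underline{Step 2:} \emph{$G$ is non-increasing in $L$.}
Apply Lemma~\ref{lem:holders}(i) to the vector $(a,\dots,a,L,L,L)$ of product $P$, with $H=\{n-2,n-1\}$, $i=n$, and $j=1$.
This gives $G(P,L)\ge G((1-t^2)P,(1+t)L)$ for $0<t<1$.
Using this $q$ times with $t=T/q$ and letting $q\to\infty$ yields $G(P,L)\ge G(P,L\exp(T))$ for all $T>0$.

\medskip\noindent\underline{Step 3:} \emph{$G$ is non-decreasing in $L$.}
Let $(P,L)$ range over a compact subset of $\{0<P<L^n\}$.
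For small $\delta>0$, the vector $x=(a,\dots,a,L-\delta,L-\delta,L)$ of product $P$ has $a\le L-2\delta$.
By Lemma~\ref{lem:zeros}, we may also assume that $W(2L,\dots,2L,2\delta)<W(x)$.
One value of $\delta$ serves the whole compact set.

Create two large goods and $2q$ small goods, where $q\ge a/\delta$.
Agents $n-2$ and $n-1$ value each large good at $L-\delta$ and each small good at $\delta/q$.
Agents $1$ and $n$ value each small good at $a/q$ and $L/q$, respectively.
Agents $2,\dots,n-3$ have private goods worth $a$, and agents $1,\dots,n-3$ value one large good at the amount that brings their totals to $2L$.
This instance is normalized, and $x$ is a utility vector.
In a chosen allocation everyone thus has utility above $2\delta$, so agents $n-2$ and $n-1$ hold one large good each, and the allocation is PO.

Suppose that one of these two agents also holds a small good.
By EF1 for agent $n$, agent $1$ has at most $q$ small goods.
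Moving the good to agent $1$ multiplies her utility by at least $1+1/q$, and divides its holder's utility by at most $1+\delta/(q(L-\delta))<1+1/q$.
The product increases, while the maximum does not, because $a(1+1/q)\le L-\delta$.
By Steps~1 and~2 the welfare increases, which is impossible.
Hence the small goods go to agents $1$ and $n$, and by EF1 they are split equally.
In other words, $x$ is chosen.

Shifting small goods from agent $n$ to agent $1$ and using continuity, we get
\[
G(P,L)\ge G((1-t^2)P,(1-t)L)\qquad\text{for }0<t\le\delta/L.
\]
Compounding as in Step~2 gives $G(P,L)\ge G(P,L')$ whenever $P^{1/n}<L'\le L$.
Together with Step~2 and continuity, this shows that $G$ does not depend on $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
For $n\ge4$, statement (a) follows from Lemmas~\ref{lem:zeros} and~\ref{lem:product}.
For $n=3$, it fails by Proposition~\ref{prop:three}.
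For $n=2$, it fails because the rule with $W(x)=-1/x_1-1/x_2$ guarantees EF1 in normalized instances \citep{EPV}, and this function is not Nash-ordered.
\end{proof}

\section{Conclusion}

We have shown that the uniqueness of MNW does not rest on the assumption that a rule maximizes an objective.
Under IIA, dividing identical goods proportionally up to a sublinear error already forces a rule to choose MNW allocations, and a linear error does not.

Our positive results for two-value instances with $n\ge3$ and for normalized instances with $n\ge4$ are confined to welfarist rules, and the latter also uses symmetry and continuity.
We do not know whether they extend to all rules satisfying IIA.
It would also be interesting to replace IIA, which compares sets of utility vectors, by axioms that refer only to operations on goods, as \citet{BST} did for binary utilities.

\begin{thebibliography}{99}

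\bibitem[Arrow(1959)]{Arrow}
K.~J. Arrow. Rational choice functions and orderings. \emph{Economica}, 26:121--127, 1959.

\bibitem[Brandl et~al.(2026)]{BST}
F.~Brandl, W.~Suksompong, and N.~Teh. Fair division with binary valuations: Characterizations. arXiv:2607.10064, 2026.

\bibitem[Caragiannis et~al.(2019)]{CKM}
I.~Caragiannis, D.~Kurokawa, H.~Moulin, A.~D. Procaccia, N.~Shah, and J.~Wang. The unreasonable fairness of maximum Nash welfare. \emph{ACM Transactions on Economics and Computation}, 7(3), 2019.

\bibitem[Celine et~al.(2024)]{CSY}
K.~F. Celine, W.~Suksompong, and S.~M. Yuen. On the fairness of additive welfarist rules. arXiv:2412.15472, 2024.

\bibitem[Celine et~al.(2026)]{CST}
K.~F. Celine, W.~Suksompong, and N.~Teh. Characterizing maximum Nash welfare: Envy-freeness and proportionality. arXiv:2610.36712, 2026.

\bibitem[Eckart et~al.(2024)]{EPV}
O.~Eckart, A.~Psomas, and P.~Verma. On the fairness of normalized $p$-means for allocating goods and chores. In \emph{Proceedings of the 25th ACM Conference on Economics and Computation}, 2024.

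\bibitem[Kaneko(1980)]{Kaneko}
M.~Kaneko. An extension of the Nash bargaining problem and the Nash social welfare function. \emph{Theory and Decision}, 12:135--148, 1980.

\bibitem[Moulin(1983)]{Moulin}
H.~Moulin. Le choix social utilitariste. Discussion paper, \'Ecole Polytechnique, 1983.

\bibitem[Nash(1950)]{Nash}
J.~F. Nash. The bargaining problem. \emph{Econometrica}, 18:155--162, 1950.

\bibitem[Peters and Vermeulen(2012)]{PV}
H.~Peters and D.~Vermeulen. WPO, COV and IIA bargaining solutions for non-convex bargaining problems. \emph{International Journal of Game Theory}, 41:851--884, 2012.

\bibitem[Suksompong(2023)]{S}
W.~Suksompong. A characterization of maximum Nash welfare for indivisible goods. \emph{Economics Letters}, 222, 2023.

\bibitem[Xu and Yoshihara(2006)]{XY}
Y.~Xu and N.~Yoshihara. Alternative characterizations of three bargaining solutions for nonconvex problems. \emph{Games and Economic Behavior}, 57:86--92, 2006.

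\bibitem[Yuen and Suksompong(2023)]{YS}
S.~M. Yuen and W.~Suksompong. Extending the characterization of maximum Nash welfare. \emph{Economics Letters}, 224, 2023.

\end{thebibliography}

\end{document}
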